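# Regularity of lattice polyhedra and applications to Oda's question

Claude

*Autonomous unpublished manuscript*

**Abstract.** Given a smooth unbounded lattice polyhedron and an integral height function equal to one on its recession rays, we bound the Castelnuovo–Mumford regularity of its module of lattice points. The bound involves only the heights and dimensions of the horizontal faces. If each horizontal face lies at least its dimension below the highest vertex, the regularity equals the height of that vertex. The proof filters a cellular complex of cones by a Morse function.

As a corollary, we answer Oda's question on multiplying sections of an ample and a nef line bundle for the toric varieties obtained by slicing these polyhedra. We also show that the integer decomposition property passes from such a polyhedron to its slices, and we compute the regularity of some integrally closed monomial ideals. We do not settle Oda's question in general.

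## 1. Introduction

Sections of a line bundle on a toric variety are indexed by lattice points, and multiplying sections adds the points. Oda [Oda08] asked whether
$$H^0(Y,A)\otimes H^0(Y,B)\longrightarrow H^0(Y,A\otimes B) \tag{1}$$
is surjective whenever $Y$ is a smooth projective toric variety, $A$ is nef and $B$ is ample. A positive answer would imply that every smooth polytope has the integer decomposition property.

The answer is positive for surfaces [Fak02, HNPS08] and when the polytope of $B$ is a combinatorial product of simplices [CLL26]. The integer decomposition property is known for smooth $3$-polytopes (see [CL26]) and for polytopes whose edges are long compared with the dimension [Gub12]. See [HH26] for the current state of these problems.

In arbitrary dimension, Mumford's regularity lemma makes (1) surjective once $B\otimes A^{-\dim Y}$ is nef. That argument takes place on the total space of $A^{-1}$, of which $Y$ is a quotient by $\mathbb G_m$. The term $\dim Y$ is the dimension of the fixed locus. This paper replaces the total space by other smooth toric varieties having $Y$ as a quotient. The loss is then governed by the dimensions and positions of their fixed components, and it can disappear.

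### 1.1 Results

Let $\Bbbk$ be a field and $M$ a lattice of rank $n$. Let $E\subset M_{\mathbb R}$ be an unbounded, full-dimensional lattice polyhedron containing no line. It is *smooth* if the primitive edge directions at every vertex form a basis of $M$.

Let $C$ be the recession cone of $E$. A *height function* is a linear map $h\colon M\to\mathbb Z$ taking the value $1$ on the primitive generator of every extreme ray of $C$. Set
$$P=C\cap\{h=1\},\qquad S=\Bbbk[x_e : e\in P\cap M],\qquad N_E=\bigoplus_{m\in E\cap M}\Bbbk\,\chi^m .$$
The rule $x_e\chi^m=\chi^{m+e}$ makes $N_E$ a finitely generated $S$-module, graded by $h$.

A face of $E$ is *horizontal* if $h$ is constant on it. In particular, all vertices are horizontal. Write $h_{\max}$ for the largest height of a vertex, and put
$$b(E)=\max\{\,h(Z)+\dim Z : Z\text{ is a horizontal face of }E\,\}.$$

**Theorem A.** *If $E$ is smooth, then $h_{\max}\le\operatorname{reg}_S N_E\le b(E)$.*

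We call $(E,h)$ *steep* if $b(E)=h_{\max}$. This holds, for instance, when no edge is horizontal, that is, when $h$ acts on the toric variety of $E$ with isolated fixed points. For steep $(E,h)$, Theorem A determines the regularity.

For an integer $t>h_{\max}$, the slice $E_t=E\cap\{h=t\}$ is a smooth polytope having $P$ as a Minkowski summand (Lemma 2.1). It defines a smooth projective toric variety $Y$ with an ample line bundle $B$, and $P$ defines a nef line bundle $A$ on $Y$.

**Corollary B.** *Let $E$ be smooth, let $t>h_{\max}$, and suppose $t\ge b(E)$. Then (1) is surjective. Moreover, $\bigoplus_{k\ge0}H^0(Y,B\otimes A^k)$ has a linear free resolution over $\operatorname{Sym}H^0(Y,A)$. If $(E,h)$ is steep, this holds for every $t>h_{\max}$.*

No lower bound is placed on edge lengths, and $B\otimes A^{-2}$ need not be nef (Example 2.2).

Recall that a lattice polyhedron $E$ has the *integer decomposition property* if, for all $k\ge 1$, every lattice point of $kE$ is a sum of $k$ lattice points of $E$. A hyperplane slice does not usually inherit this property.

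**Corollary C.** *If $E$ is smooth and has the integer decomposition property, then so does $E_t$ for every integer $t\ge b(E)$.*

When $C$ is the positive orthant, $N_E$ is an integrally closed monomial ideal.

**Corollary D.** *Let $I\subset\Bbbk[x_1,\dots,x_n]$ be a monomial ideal with smooth Newton polyhedron $E$, and let $h$ be the total degree. Then*
$$\operatorname{reg}\overline{I^k}=k\,h_{\max}\le\operatorname{reg}I^k$$
*in each of the following cases:*

1. *$(E,h)$ is steep and $k\ge1$;*
2. *no horizontal edge has height $h_{\max}$ and $k\ge\max(1,n-1)$.*

**Remark 1.1.** The filtration used below is a module version of the Lawrence–Varchenko decomposition of a simple polyhedron into polarized cones [Law91, Var87]. Similar weight estimates along Białynicki-Birula strata occur in equivariant holomorphic Morse theory [Wu03] and in the quantization theorems of [Tel00, HL15]. The step added here is to compare the number of upward edges at a vertex with the homological degree in a Koszul complex.

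### 1.2 Strategy of proof

We resolve $N_E$ by a complex with one summand for each face of $E$. Three facts then give the theorem.

**Unbounded faces do not contribute.** Some variable of $S$ acts invertibly on the summand of an unbounded face, so that summand has no Tor.

**Bounded faces cancel in groups.** We group them by their highest vertex. The group of a vertex with $q$ upward edges has cohomology only in degree $q$. That cohomology is supported at least one lattice step backwards along each upward edge.

**Each step pays for one degree.** The shift by $q$ raises the regularity by $q$. By smoothness, each backward step along a non-horizontal edge lowers the height by at least one.

### 1.3 Outline

Section 2 fixes notation, describes the slices and gives examples. Section 3 constructs the complex and reduces Theorem A to three lemmas. Section 4 proves the lemmas and the corollaries. Section 5 identifies what remains of Oda's question.

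## 2. Polyhedra with a height function

### 2.1 Notation

It costs nothing to work slightly more generally. Let
$$E=\{m\in M_{\mathbb R} : \ell_\rho(m)\ge0\text{ for all }\rho\},\qquad \ell_\rho=\langle u_\rho,\cdot\rangle+b_\rho,$$
be an unbounded, full-dimensional simple polyhedron containing no line. Here $\rho$ runs over the facets, $u_\rho\in M^*$ and $b_\rho\in\mathbb Z$. Let $h$ be a height function.

Let $\Sigma$ be the simplicial complex of sets $\tau$ of facets with nonempty intersection $F_\tau$, where $F_\varnothing=E$. Since $E$ is simple, $\tau\mapsto F_\tau$ is an order-reversing bijection onto the nonempty faces.

For a vertex $w$, let $\sigma_w\in\Sigma$ be the set of facets containing it. Let $(a_{w,\rho})_{\rho\in\sigma_w}$ be the basis of $M_{\mathbb R}$ dual to $(u_\rho)_{\rho\in\sigma_w}$. These vectors point along the edges at $w$, and
$$m=w+\sum_{\rho\in\sigma_w}\ell_\rho(m)\,a_{w,\rho}\qquad(m\in M_{\mathbb R}). \tag{2}$$
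When $E$ is smooth we take the $u_\rho$ primitive, so that every $a_{w,\rho}$ lies in $M$.

For a graded $S$-module $N$, the regularity $\operatorname{reg}N$ is the largest value of $j-i$ with $\operatorname{Tor}^S_i(N,\Bbbk)_j\neq0$. We use the following standard fact: if $t\ge\operatorname{reg}N$, then $N_{\ge t}$ is generated in degree $t$ and has a linear resolution [EG84].

### 2.2 Slices

**Lemma 2.1.** *Let $E$ be smooth and let $t\ge h_{\max}$ be an integer. Then $E_t$ is a lattice polytope, and $E_{t+k}=E_t+kP$ for all $k\ge0$. If $t>h_{\max}$, then $E_t$ is smooth.*

*Proof.* The polyhedron $E$ is the sum of $C$ and the convex hull of its vertices. Hence
$$E_t=\operatorname{conv}\bigcup_w\big(w+(t-h(w))P\big),$$
which gives the first two claims.

If $t>h_{\max}$, a vertex of $E_t$ lies in the interior of an unbounded edge of $E$. The primitive direction $e$ of this edge has $h(e)=1$. The normals of the $n-1$ facets containing the edge form a basis of $e^\perp\subset M^*$, so together with $h$ they form a basis of $M^*$. They therefore restrict to a basis of the dual of $\ker h$. ∎

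### 2.3 Examples

Both $b(E)$ and $h_{\max}$ are additive under products when the height functions are added. Products of steep polyhedra are therefore steep.

**Example 2.2.** Let $F\subset\mathbb R^2$ be the Newton polyhedron of $(x,y)(x,y^2)$, with $h$ the total degree. Its vertices are $(2,0)$, $(1,1)$ and $(0,3)$. The only horizontal edge has height $2$, so $F$ is steep.

For $c\ge2$, take $E=F^c$ and $t=3c+1$. Then $Y$ is an iterated blow-up of $\mathbb P^{2c-1}$. The polytope $E_t$ has pentagonal faces and edges of length one. It has an edge on which both $A$ and $B$ have degree one, so $B\otimes A^{-2}$ is not nef.

The next three examples show that the hypotheses of Theorem A are needed.

**Example 2.3 (Horizontal faces).** Let $E=\{(x,s): s\ge0,\ 0\le x\le1+3s\}$ and $h=s$. Then
$$N_E=\bigoplus_{s\ge0}H^0(\mathbb P^1,\mathcal O(1+3s)).$$
Since $H^1(\mathbb P^1,\mathcal O(-2))\ne0$, the regularity is $1=b(E)$, while $h_{\max}=0$.

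**Example 2.4 (Smoothness).** Let $E$ be the cone over the tetrahedron with vertices $(0,0,0)$, $(1,1,0)$, $(1,0,1)$ and $(0,1,1)$. It is simple and has $b(E)=0$. However, $N_E$ has a minimal generator of height $2$.

**Example 2.5 (Integrality of $h$).** Let $E\subset\mathbb R^2$ have vertices $(0,0)$, $(1,0)$, $(4,1)$, $(6,2)$, $(7,3)$ and recession ray $(0,1)$. It is smooth, and $(2,1)$ is a minimal generator of $N_E$. The rational function $y-3x/7$ equals one on the ray and is nonconstant on every edge. It is at most $0$ on the vertices but equals $1/7$ at $(2,1)$.

## 3. Regularity of lattice polyhedra

We prove the following more precise statement.

**Theorem 3.1.** *Let $E$ and $h$ be as in Section 2.1. Then*
$$\operatorname{reg}_S N_E\ \le\ \max_w\Big(h(w)+\sum_{\substack{\rho\in\sigma_w\\ h(a_{w,\rho})\ge0}}\big(1-h(a_{w,\rho})\big)\Big),$$
*where $w$ runs over the vertices of $E$.*

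In Example 2.4 all four vectors $a_{w,\rho}$ have height $1/2$, so the bound is $2$ and is attained.

### 3.1 The complex of faces

The group algebra $\Bbbk[M]$ is an $M$-graded $S$-module. For $\tau\in\Sigma$, consider the span of those $\chi^m$ with $\ell_\rho(m)\ge0$ for some $\rho\in\tau$. It is a submodule, because every $u_\rho$ is nonnegative on $C$.

Let $D_\tau$ be the quotient. It has a basis of the $\chi^m$ with $\ell_\rho(m)<0$ for all $\rho\in\tau$, and $D_\varnothing=\Bbbk[M]$. Order the facets. The quotient maps $D_\tau\to D_{\tau\cup\{\rho\}}$, with the usual simplicial signs, form a complex
$$D^\bullet,\qquad D^j=\bigoplus_{\tau\in\Sigma,\ |\tau|=j}D_\tau .$$

**Lemma 3.2 (Resolution).** *We have $H^0(D^\bullet)=N_E$, and $H^j(D^\bullet)=0$ for $j>0$.*

**Lemma 3.3 (Unbounded faces).** *If $F_\tau$ is unbounded, then $\operatorname{Tor}^S_i(D_\tau,\Bbbk)=0$ for all $i$.*

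The summands with $F_\tau$ bounded form a subcomplex $D_b^\bullet$, since every face of a bounded face is bounded.

### 3.2 The Morse filtration

Choose a linear function $\xi\colon M_{\mathbb R}\to\mathbb R$ that takes distinct values on the vertices. Choose it so close to $h$ that it has the same sign as $h$ on every non-horizontal edge direction. It is then nonzero on all edge directions, and we may take it positive on $C\setminus\{0\}$. Put
$$U_w=\{\rho\in\sigma_w:\xi(a_{w,\rho})>0\}.$$

**Lemma 3.4 (Cancellation).** *The complex $D_b^\bullet$ has a finite filtration by subcomplexes with one quotient for each vertex $w$. That quotient has cohomology only in degree $|U_w|$. Its cohomology module $T_w$ is nonzero in degree $m\in M$ only if*
$$\ell_\rho(m)\le-1\quad(\rho\in U_w),\qquad \ell_\rho(m)\ge0\quad(\rho\in\sigma_w\setminus U_w). \tag{3}$$

The three lemmas are proved in Section 4.

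*Proof of Theorem 3.1.* Let $K_\bullet$ be the Koszul resolution of $\Bbbk$ over $S$, placed in cohomological degrees $\le0$. By Lemmas 3.2 and 3.3,
$$\operatorname{Tor}_i^S(N_E,\Bbbk)\cong H^{-i}(K_\bullet\otimes_SD^\bullet)\cong H^{-i}(K_\bullet\otimes_SD_b^\bullet).$$

Suppose this is nonzero in degree $y\in M$. The long exact sequences of the filtration in Lemma 3.4 give a vertex $w$ with
$$\operatorname{Tor}^S_{i+|U_w|}(T_w,\Bbbk)_y\ne0.$$
Hence $y$ is the sum of $i+|U_w|$ points of $P\cap M$ and a point $m$ satisfying (3).

We have $h(a_{w,\rho})\ge0$ for $\rho\in U_w$, and $h(a_{w,\rho})\le0$ for the other $\rho\in\sigma_w$. So (2) and (3) give
$$h(m)\le h(w)-\sum_{\rho\in U_w}h(a_{w,\rho}).$$
Therefore
$$h(y)-i=h(m)+|U_w|\le h(w)+\sum_{\rho\in U_w}\big(1-h(a_{w,\rho})\big).$$
Every $\rho\notin U_w$ with $h(a_{w,\rho})\ge0$ has $h(a_{w,\rho})=0$. Including these indices only increases the right side. ∎

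*Proof of Theorem A.* A vertex $w$ is a minimal generator of $N_E$. Indeed, $w-e\in E$ with $e\in P$ would make $w$ the midpoint of two points of $E$. This gives the lower bound.

Since $E$ is smooth, every $h(a_{w,\rho})$ is an integer. In the sum of Theorem 3.1, horizontal edges contribute $1$ and the other edges contribute at most $0$. The horizontal edges at $w$ span a horizontal face $Z$ whose dimension is their number. The term of $w$ is thus at most $h(Z)+\dim Z$. ∎

## 4. Proofs

### 4.1 Lemma 3.2: Resolution

Fix $m\in M$ and let $V=\{\rho:\ell_\rho(m)<0\}$. In degree $m$, the complex $D^\bullet$ is the augmented cochain complex of the induced subcomplex $\Sigma|_V$, with the empty face in degree $0$.

If $m\in E$, then $V$ is empty and this complex is $\Bbbk$ in degree $0$. Otherwise we must show that $\Sigma|_V$ is contractible. It is the nerve of the cover of
$$W=\bigcup_{\rho\in V}F_{\{\rho\}}$$
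by these facets, whose nonempty intersections are convex. By the nerve theorem, it suffices to show that $W$ is contractible.

Choose $\rho_0\in V$. Let $\pi$ be the central projection from $m$ of $E$ to the hyperplane $\{\ell_{\rho_0}=\ell_{\rho_0}(m)/2\}$. The image $\pi(E)$ is convex.

A point $x\in E$ is the first point of $E$ on the ray from $m$ through $x$ exactly when $x\in W$. Hence $\pi|_W$ is a continuous bijection onto $\pi(E)$. Its inverse is
$$p\longmapsto m+(p-m)\max_{\rho\in V}\frac{-\ell_\rho(m)}{\ell_\rho(p)-\ell_\rho(m)}.$$
The denominators are positive on $\pi(E)$, so the inverse is continuous. Thus $W$ is homeomorphic to a nonempty convex set. ∎

### 4.2 Lemma 3.3: Unbounded faces

The recession cone of $F_\tau$ is a nonzero face of $C$. It contains the primitive generator $e$ of an extreme ray of $C$, and $e\in P\cap M$.

We have $\langle u_\rho,e\rangle=0$ for all $\rho\in\tau$, so $x_e$ acts bijectively on $D_\tau$. It then acts on $\operatorname{Tor}^S_i(D_\tau,\Bbbk)$ both bijectively and as zero. ∎

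### 4.3 Lemma 3.4: Cancellation

List the vertices as $w_1,w_2,\dots$ in increasing order of $\xi$. Let $D^\bullet_{\le j}\subset D_b^\bullet$ be the sum over the bounded faces whose $\xi$-highest vertex is among $w_1,\dots,w_j$. This is a subcomplex, because passing to a smaller face cannot raise the highest vertex.

A face $F_\tau$ containing $w$ has edge directions $a_{w,\rho}$ at $w$, for $\rho\in\sigma_w\setminus\tau$. So $\xi$ attains its maximum on $F_\tau$ at $w$ exactly when $U_w\subset\tau$. In that case $F_\tau$ is bounded, since $\xi$ is positive on $C\setminus\{0\}$. The quotient belonging to $w$ is therefore
$$\bigoplus_{U_w\subset\tau\subset\sigma_w}D_\tau .$$

In degree $m$, with $V$ as in Section 4.1, this complex has one basis vector for each $\tau$ with $U_w\subset\tau\subset\sigma_w\cap V$. There are three cases.

- If $U_w\not\subset V$, the complex is zero.
- If $U_w\subsetneq\sigma_w\cap V$, it is a shift of the augmented cochain complex of a nonempty simplex, so it is exact.
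- If $U_w=\sigma_w\cap V$, it is $\Bbbk$ in degree $|U_w|$.

Since each $\ell_\rho(m)$ is an integer, the last case is condition (3). ∎

### 4.4 The corollaries

*Proof of Corollary B.* By Lemma 2.1,
$$(N_E)_{\ge t}=\bigoplus_{k\ge0}H^0(Y,B\otimes A^k)$$
as a module over $S=\operatorname{Sym}H^0(Y,A)$. Theorem A gives $\operatorname{reg}N_E\le t$. The truncation is therefore generated in its lowest degree and has a linear resolution. ∎

*Proof of Corollary C.* Let $z\in kE_t\cap M$, and write $z=y_1+\dots+y_k$ with $y_i\in E\cap M$. If the heights are not all equal to $t$, there are indices with $h(y_i)>t>h(y_j)$.

By Theorem A, $y_i$ is not a minimal generator of $N_E$. Hence $y_i-e\in E$ for some $e\in P\cap M$. We also have $y_j+e\in E$. Making this exchange lowers $\sum_i|h(y_i)-t|$, so after finitely many exchanges every summand lies in $E_t$. ∎

*Proof of Corollary D.* We have $\overline{I^k}=N_{kE}$, and
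$$b(kE)=\max_Z\big(k\,h(Z)+\dim Z\big).$$
In case 1, $\dim Z\le h_{\max}-h(Z)$ for every horizontal face $Z$. In case 2, every horizontal face of positive dimension has $h_{\max}-h(Z)\ge1$ and $\dim Z\le n-1$.

In both cases $b(kE)=k\,h_{\max}$, and Theorem A gives the equality. The vertices of $kE$ are minimal generators of $I^k$, which gives the inequality. ∎

## 5. Horizontal faces and Oda's question

Let $Y$, $A$ and $B$ be arbitrary as in Oda's question. Let $Q$ be the polytope of $B$ and $P'$ the polytope of $A$. The polyhedron
$$E=\{(m,s): s\ge0,\ m\in Q+sP'\},\qquad h=s,$$
is smooth and has $h_{\max}=0$. The map (1) is surjective exactly when $N_E$ has no minimal generator of height $1$.

Here $Q$ is itself a horizontal face, so Theorem A gives only the classical bound $\dim Y$. Example 2.3 shows that the term $\dim Z$ cannot be removed from a bound on regularity. A positive answer to Oda's question would follow if it could be removed from the bound on generators.

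**Question 5.1.** Let $E$ be a smooth lattice polyhedron with a height function. Is $N_E$ generated in heights at most $h_{\max}$?

Theorem A answers this when $(E,h)$ is steep. We have no proof in general.
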